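\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bla}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bnu}{{\boldsymbol{\nu}}}
\newcommand{\bemp}{{\boldsymbol{\emptyset}}}
\newcommand{\te}{\tilde{e}}
\newcommand{\tb}{\tilde{b}}
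\newcommand{\hw}{\mathrm{hw}}
\newcommand{\sle}{\widehat{\mathfrak{sl}}_e}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sR}{{}^*\!R}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tp}{top}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Rigidity of the triple crystal]{Rigidity of the triple crystal and modular Harish-Chandra series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
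Gerber's triple crystal labels the finite-dimensional simple modules of cyclotomic rational Cherednik algebras. We give a closed formula for his decomposition of a charged multipartition, and we prove that this decomposition is rigid: it governs every unitriangular basis of the Fock space with two natural branching properties. This carries his classification over to positive characteristic. We obtain the cuspidal support of every simple unipotent module of a finite unitary, symplectic or orthogonal group at a unitary prime $\ell$ with $e\geq2$, with no lower bound on $\ell$. This was known for unitary groups and large $\ell$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The level $l$ Fock spaces carry commuting actions of two affine quantum groups and of a Heisenberg algebra \cite{Ug}. In \cite{Ger}, Gerber found the corresponding three crystals. He showed that every charged $l$-partition $\bla$ is obtained from a \emph{primitive} one $\bla^\circ$ by applying one Heisenberg operator $\tb_\ka$, where $\ka$ is a partition, and a number $r$ of Kashiwara operators of $\sle$. The primitive $l$-partitions are those whose level-rank dual is FLOTW. Using work of Shan and Vasserot \cite{SV} and of Losev \cite{Lo}, he deduced that they label the finite-dimensional simple modules of cyclotomic rational Cherednik algebras. Direct rules for the Heisenberg crystal were then found in \cite{Ger2,GN}, and the decomposition was interpreted as an affine RSK correspondence in \cite{GL}.

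Level two Fock spaces also describe the unipotent modules of finite classical groups in characteristic $\ell$, when $\ell$ is a unitary prime. The analogous problem there is to find the cuspidal modules and, more generally, the cuspidal support of each simple module \cite{GHM}. Dudas, Varagnolo and Vasserot \cite{DVV} proved that the $\sle$-crystal gives the weak Harish-Chandra series, for unitary groups (as conjectured in \cite{GHJ}) and in types $B$ and $C$. They also classified the cuspidal modules of unitary groups. Norton \cite{No} then found all cuspidal supports for $\GU_N(q)$ under the assumption $\ell>N/e$, where $e$ is the order of $-q$ modulo $\ell$. She points out that in types $B$ and $C$ even the classification of cuspidal modules had not been checked.

\medskip

In this paper we strengthen Gerber's decomposition and classification theorems in three ways. First, we compute $(\bla^\circ,\ka,r)$ for every $\bla$ by a formula which involves no crystal operator (Theorem \ref{thm_formula}). Second, we show that the classification holds for a whole class of bases of the Fock space, in any level (Theorem \ref{thm_rigid}). The simple modules of Cherednik algebras give one such basis. Third, we prove that the simple unipotent modules $D_\bla$ of finite classical groups give another. It follows that the cuspidal support of $D_\bla$ is
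$$
\Big(G_m\times \GL_1^{\,r}\times\prod_{j\geq0}\GL_{e\ell^j}^{\,n_j}\ ,\ \ D_{\bla^\circ}\otimes 1\otimes\bigotimes_{j\geq0}\St_{e\ell^j}^{\otimes n_j}\Big),
$$
where the $n_j$ are read from the $\ell$-adic expansion of $\ka$ (Theorem \ref{thm_main}). In particular, Gerber's FLOTW criterion characterises the cuspidal modules.

This last theorem covers unitary, symplectic, and odd and even orthogonal groups, in every rank, for every $q$ and every unitary prime with $e\geq2$. For symplectic and orthogonal groups with $q$ even, and only there, we use a theorem from a recent preprint of Eteve \cite{Et}. We do not treat linear primes, for which see \cite{GH}, nor the case $e=1$, which includes $\ell=2$.

\medskip

Section \ref{sec_comb} fixes the notation. In Section \ref{sec_hw} we encode highest weight vertices by interlacing patterns and prove the closed formula. In Section \ref{sec_lift} we lift the crystal decomposition to a basis of the space of singular vectors. Section \ref{sec_rigid} contains the rigidity theorem, and Section \ref{sec_cher} discusses Cherednik algebras. Section \ref{sec_groups} deals with finite classical groups. Its main step is to show that a certain Harish-Chandra restriction of a simple module is again simple.

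\section{General combinatorics}\label{sec_comb}

\subsection{Periodic abaci}\

Fix $e,l\geq2$. Let $\Pi$ be the set of partitions. We write $\si'$ for the conjugate of $\si$, $\si+\tau$ for the partwise sum, $\si^e$ for the partition obtained by repeating each part $e$ times, and $\unlhd$ for the dominance order.

Let $|\bla,\bs\rangle$ be an $l$-partition $(\la^1,\dots,\la^l)$ with charge $\bs\in\Z^l$. We usually just write $\bla$. The box in row $a$ and column $b$ of $\la^j$ has \emph{content} $b-a+s_j$. It is an \emph{$i$-box} if its content is $i$ modulo $e$.

The usual abacus of $\bla$ has beads $(j,\la^j_k+s_j-k+1)$ for $1\le j\le l$ and $k\geq1$. We let $\cA(\bla)\subset\Z^2$ be the union of its translates by the multiples of $(l,e)$. The first coordinate is the row, and it increases upwards. Adding a box of content $c$ to $\la^j$ moves the bead $(j,c)$ and its translates one step to the right. We say that this box \emph{lies} at $(j,c)$ and at the translates of this point. Thus an $i$-box lies at exactly one point of column $i$. For $j,i\in\Z$, set
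\begin{align*}
N_\bla(j,i)&=\#\{j'\leq j\ ;\ (j',i)\in\cA(\bla)\},\\
Q_\bla(j,i)&=\{(j',c)\in\cA(\bla)\ ;\ j'\leq j,\ c>i\}.
\end{align*}
The quadrant $Q_\bla(j,i)$ is finite.

\subsection{The crystals}\

Read columns $i$ and $i+1$ from top to bottom. Write $+$ for each row with a bead in column $i$ only, and $-$ for each row with a bead in column $i+1$ only. This finite word is the \emph{$i$-word}. Its letters are the addable and the removable $i$-boxes. Pair off the factors $-+$ recursively. Let $\eps_i(\bla)$ be the number of unpaired signs $-$. The operator $\te_i$ changes the leftmost of them into $+$. This is the $\sle$-crystal of \cite{JMMO}, in the conventions of \cite{Ger}.

The connected component of $\bla$ has a unique highest weight vertex $\bla^\hw$, and we put $r(\bla)=|\bla|-|\bla^\hw|$. All signs $-$ are paired exactly when no final segment of the word has more $-$ than $+$. Hence $\bla$ is a highest weight vertex if and only if
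\begin{equation}\label{eq_hw}
N_\bla(j,i+1)\leq N_\bla(j,i)\quad\text{for all } j,i\in\Z.
\end{equation}
The usual abacus of such a vertex is a disjoint union of \emph{periods} \cite{JL}. The first period consists of the lowest bead of each of the $e$ rightmost non-empty columns. One deletes it and repeats to get the next ones.

Call $\bla$ \emph{primitive} if it is a highest weight vertex of both the $\sle$-crystal and the Heisenberg crystal. The following statement is all we need about the latter.

\begin{thm}[{\cite[Sections 6 and 7]{Ger}}]\label{thm_gerber}
Each highest weight vertex can be written uniquely as $\tb_\ka\bmu$ with $\ka\in\Pi$ and $\bmu$ primitive. It is obtained from $\bmu$ by shifting the $a$-th period $\ka_a$ steps to the right, for all $a$. Moreover, $\bmu$ is primitive if and only if its level-rank dual is an FLOTW $e$-partition.
\end{thm}

For any $\bla$, define $\ka(\bla)$ and the primitive vertex $\bla^\circ$ by $\bla^\hw=\tb_{\ka(\bla)}\bla^\circ$.

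\subsection{An order on multipartitions}\

Write $\bmu\preceq\bla$ if $\bmu$ and $\bla$ have the same charge and the same number of $i$-boxes for each $i$, and if
$$|Q_\bmu(j,i)|\leq|Q_\bla(j,i)|\quad\text{for all }j,i\in\Z.$$
The difference $|Q_\bla(j,i)|-|Q_\bemp(j,i)|$ counts the boxes of $\bla$ lying at some $(j',i)$ with $j'\leq j$. So $\bmu\preceq\bla$ means that, for each $i$, the $i$-boxes of $\bmu$ can be matched with $i$-boxes of $\bla$ lying weakly lower in column $i$. This is the kind of order introduced for Cherednik algebras in \cite{DG}.

\section{A closed formula for the crystal decomposition}\label{sec_hw}

\subsection{Interlacing patterns}\

A \emph{pattern} is a family of integers $\rho_a(j)$, for $a\geq1$ and $j\in\Z$, such that
\begin{equation}\label{eq_pattern}
\rho_{a+1}(j)\leq\rho_a(j-1)\leq\rho_a(j),\qquad \rho_a(j+l)=\rho_a(j)+e,
\end{equation}
and such that the first inequality is an equality for large $a$. Related cylindric encodings of abaci appear in \cite{Ti,GL}.

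\begin{lem}\label{lem_pattern}
The rule $\rho_a(j)=\max\{i\ ;\ N_\bla(j,i)\geq a\}$ is a bijection from highest weight vertices, of all charges, to patterns. The set
$$P_a=\{(j,i)\ ;\ \rho_a(j-1)<i\leq\rho_a(j)\}$$
consists of the $a$-th lowest bead of each column. Its part in rows $1,\dots,l$ is the $a$-th period.
\end{lem}

\begin{proof}
By \eqref{eq_hw}, we have $N_\bla(j,i)\geq a$ if and only if $i\leq\rho_a(j)$. This gives the description of $P_a$. It also gives \eqref{eq_pattern}, since $N_\bla$ is periodic and $N_\bla(j,i)-N_\bla(j-1,i)\in\{0,1\}$. The intervals $(\rho_{a+1}(j),\rho_a(j-1)]$ consist of empty positions of row $j$, so almost all of them are empty.

Conversely, the sets $P_a$ attached to a pattern are disjoint and their union is a periodic abacus. It has $N(j,i)=\#\{a\ ;\ \rho_a(j)\geq i\}$, so it satisfies \eqref{eq_hw} and gives back the pattern.

Finally, delete $P_1,\dots,P_{a-1}$. The remaining beads of rows $1,\dots,l$ are in columns at most $\rho_a(l)$. In these rows, $P_a$ consists of the lowest remaining bead of each of the $e$ columns in $(\rho_a(0),\rho_a(l)]$.
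\end{proof}

\subsection{Shifting periods}\

Let $\bla$ be a highest weight vertex with pattern $\rho$, and let $\si\in\Pi$. Then $(\rho_a(j)+\si_a)$ is a pattern. We denote the corresponding vertex by $\bla+\si$. It is obtained by shifting each $P_a$ by $\si_a$ steps. So it has the same charge as $\bla$, and $|\si|$ more $i$-boxes for each $i$. Theorem \ref{thm_gerber} says that $\bla=\bla^\circ+\ka(\bla)$.

\begin{lem}\label{lem_kappa}
The partition $\ka=\ka(\bla)$ is given by
\begin{equation}\label{eq_kappa}
\ka_a-\ka_{a+1}=\min_{1\leq j\leq l}\big(\rho_a(j-1)-\rho_{a+1}(j)\big).
\end{equation}
\end{lem}

\begin{proof}
Call a highest weight vertex tight if all these minima vanish. By \eqref{eq_pattern}, $\bla$ is uniquely of the form $\bmu+\si$ with $\bmu$ tight, and $\si$ is given by \eqref{eq_kappa}. It remains to see that tight means primitive. The equality $\bmu=\bmu^\circ+\ka(\bmu)$ shows that a tight vertex is primitive. For a fixed charge, the two sets have the same generating function, namely that of the highest weight vertices divided by $\sum_\si z^{e|\si|}$. So they are equal.
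\end{proof}

Lemma \ref{lem_kappa} is a form of the rule of \cite{GN} for highest weight vertices. The next lemma is the main reason for introducing patterns.

\begin{lem}\label{lem_mono}
If $\bmu\prec\bla$ are highest weight vertices, then $\bmu+\si\prec\bla+\si$ for all $\si\in\Pi$.
\end{lem}

\begin{proof}
Put $\Sigma_b(j)=\rho_1(j)+\dots+\rho_b(j)$ and $x_+=\max(x,0)$. We have $|Q(j,i)|=\sum_a(\rho_a(j)-i)_+$, and $\rho_a(j)$ decreases weakly with $a$. Therefore
$$|Q(j,i)|=\max_{b\geq0}\big(\Sigma_b(j)-bi\big),\qquad \Sigma_b(j)=\min_{i\in\Z}\big(|Q(j,i)|+bi\big).$$
So the inequalities defining $\bmu\preceq\bla$ are equivalent to $\Sigma^\bmu_b(j)\leq\Sigma^\bla_b(j)$ for all $b$ and $j$. Adding $\si$ adds $\si_1+\dots+\si_b$ to both sides.
\end{proof}

\subsection{The formula}\

Let now $\bla$ be arbitrary. A \emph{chain} is a sequence of beads $(j_1,c_1),(j_2,c_2),\dots$ with $j_1\geq j_2\geq\cdots$ and $c_1>c_2>\cdots$. Let $\gamma_b(j,i)$ be the largest size of a union of $b$ chains in $Q_\bla(j,i)$, and put
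$$\Gamma_b(j)=\inf_{i\in\Z}\big(\gamma_b(j,i)+bi\big).$$

\begin{thm}\label{thm_formula}
The numbers $\rho_a(j)=\Gamma_a(j)-\Gamma_{a-1}(j)$ are finite and form the pattern of $\bla^\hw$. Hence $\ka=\ka(\bla)$ is given by \eqref{eq_kappa}, the $j$-th row of $\cA(\bla^\circ)$ is
\begin{equation}\label{eq_prim}
\bigcup_{a\geq1}\ \big(\rho_a(j-1)-\ka_a\,,\ \rho_a(j)-\ka_a\big],
\end{equation}
and $r(\bla)=|\bla|-|\bla^\circ|-e|\ka|$.
\end{thm}

\begin{proof}
A chain meets each column at most once. So $\gamma_b(j,i)+bi$ increases weakly with $i$, and $\Gamma_b(j)$ is its limit as $i\to-\infty$.

Suppose first that $\bla$ is a highest weight vertex with pattern $\rho$. For the same reason,
$$\gamma_b(j,i)\leq\sum_{c>i}\min(b,N_\bla(j,c))=\sum_{a\leq b}(\rho_a(j)-i)_+.$$
The chains $P_a\cap Q_\bla(j,i)$, for $a\leq b$, give equality. Thus $\Gamma_b(j)=\rho_1(j)+\dots+\rho_b(j)$.

It remains to show that $\Gamma_b(j)$ is unchanged by an operator $\te_c$. We may compute the limit along $i\not\equiv c \pmod e$. List the column indices of the beads of $Q_\bla(j,i)$, reading the rows from top to bottom and each row from right to left. The chains are the strictly decreasing subwords of this word. By Greene's theorem \cite{Gr}, $\gamma_b(j,i)$ is the total length of the first $b$ columns of its Robinson--Schensted shape.

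The operator $\te_c$ moves one bead in each pair of columns $(c',c'+1)$ with $c'\equiv c$. These pairs are disjoint, and the left edge of the quadrant separates none of them. Whether a sign $-$ is paired depends only on the rows below it. So each move inside the quadrant changes the leftmost unpaired letter $c'+1$ of the word into $c'$. This is a Lascoux--Sch\"utzenberger crystal operator, and these preserve the Robinson--Schensted shape \cite{LLT}.
\end{proof}

Greene invariants on a cylinder are used, for a different crystal, in \cite{IMS}.

\begin{exa}
Take $e=l=2$, $\bs=(0,0)$ and $\bla=(\emptyset,2)$. Row $1$ is $\Z_{\leq0}$ and row $2$ is $\Z_{\leq-1}\cup\{2\}$. An optimal chain in rows at most $2$ is $(2,2),(1,0),(1,-1),\dots$, so $\rho_1(2)=1$ and $\rho_1(0)=-1$. Likewise $\rho_1(1)=0$. The first period of $\bla^\hw$ is therefore $\{(2,1),(1,0)\}$. Indeed $\bla^\hw=(\emptyset,1)$.
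\end{exa}

\section{Lifting the decomposition to the Fock space}\label{sec_lift}

\subsection{Two actions}\

Let $\cF=\cF_\bs$ be the complex vector space with orthonormal basis the $l$-partitions of charge $\bs$. The generator $f_i$ of $\sle$ adds an $i$-box in all possible ways, and $e_i$ is its adjoint. The spaces
$$\cS=\bigcap_i\ker e_i\qquad\text{and}\qquad\cC=\cF\Big/\sum_if_i\cF$$
are dual to each other in each degree. Since $\cF$ is a direct sum of integrable highest weight modules, their dimension in degree $n$ is the number of highest weight vertices of rank $n$ \cite{JMMO}. We write $\overline{x}$ for the image of $x$ in $\cC$.

Let $\Sym$ be the algebra of symmetric functions, with Schur functions $S_\la$ and power sums $p_n$. Identify $\cF$ with $\Sym^{\otimes l}$ by $\bla\mapsto S_{\la^1}\otimes\dots\otimes S_{\la^l}$. Then $\Sym$ acts on $\cF$ by multiplication, through the iterated coproduct. Let
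$$\Delta:\cF\longrightarrow\cF\otimes\Sym$$
be the adjoint of this action. For $x\neq0$, let $\tp(x)$ be the non-zero component of $\Delta x$ whose degree in $\Sym$ is largest.

By the Murnaghan--Nakayama rule, $p_n$ moves one bead $n$ steps to the right, with a sign. If $e\mid n$, it commutes with the $f_i$ and adds $n/e$ boxes of each residue. If $e\nmid n$, it is a sum of negative real root vectors of $\sle$, so its image lies in $\sum_if_i\cF$. Hence $\cC$ is a module over
$$\overline{\Sym}=\Sym/(p_n\ ;\ e\nmid n).$$
This is a polynomial algebra on the images of the $S_{(1^{ek})}$, $k\geq1$. So it has the basis
$$V_\si=\prod_{c\geq1}S_{(1^{e\si'_c})}\quad(\si\in\Pi),\qquad\text{and}\quad V_\si V_\tau=V_{\si+\tau}.$$
Let $(V^*_\si)$ be the dual basis of the orthogonal of the ideal $(p_n\,;\,e\nmid n)$ in $\Sym$.

\subsection{A basis adapted to one residue}\

\begin{lem}\label{lem_z}
Fix $i$. There is a basis $z_\bla\in\bla+\sum_{\bmu\succ\bla}\Z\bmu$ of $\cF$ such that
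$$e_i^bz_\bla=b!\,z_{\te_i^b\bla}\quad\text{and}\quad e_i^{b+1}z_\bla=0\qquad\text{for }b=\eps_i(\bla).$$
For all $b$, the $z_\bla$ with $\eps_i(\bla)\leq b$ span $\ker e_i^{b+1}$.
\end{lem}

\begin{proof}
The $l$-partitions obtained by changing signs in a given $i$-word span a tensor power of the two-dimensional $\mathfrak{sl}_2$-module. Define $z_\bla$ by replacing each pair $(-+)$ of $\bla$ by the invariant tensor $(-+)-(+-)$. Exchanging the signs of a pair lowers a box, which gives the triangularity. The operator $e_i$ acts only on the unpaired signs, which gives the two formulas. The last claim follows since $\bla$ is determined by $b=\eps_i(\bla)$ and $\te_i^b\bla$.
\end{proof}

\begin{cor}\label{cor_straight}
The $\overline{\bla}$, for $\bla$ a highest weight vertex, form a basis of $\cC$. Any $\overline{\bnu}$ is a combination of those with $\bla\preceq\bnu$.
\end{cor}

\begin{proof}
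The dual basis of $(z_\bla)$ satisfies $z^*_\bnu\in\bnu+\sum_{\bmu\prec\bnu}\Z\bmu$. If $\eps_i(\bnu)>0$, then $z_\bnu^*\in(\ker e_i)^\perp=f_i\cF$. The second claim follows by induction on $\prec$, and the first by counting dimensions.
\end{proof}

\subsection{The lifted decomposition}\

\begin{thm}\label{thm_lift}
For a highest weight vertex $\bla$, put $u_\bla=V_{\ka(\bla)}\,\overline{\bla^\circ}$. Then $u_\bla-\overline{\bla}$ is a combination of the $\overline{\bmu}$ for highest weight vertices $\bmu\prec\bla$. In particular, the primitive vertices form a basis of $\cC$ over $\overline{\Sym}$.
\end{thm}

\begin{proof}
Let $\bmu$ be any highest weight vertex. By the Pieri rule, $S_{(1^{ek})}\bmu$ is the sum of all $\bnu$ obtained by moving $ek$ distinct beads of the usual abacus one step to the right. The space $\cC$ is graded by the numbers of $i$-boxes, and $S_{(1^{ek})}$ acts on it as a polynomial in $p_e,p_{2e},\dots$. So in $\cC$ we need only keep the $\bnu$ with $k$ new boxes of each residue.

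For such a $\bnu$, exactly $k$ beads move in each column of $\cA(\bmu)$, and the new boxes lie at the former positions of these beads. Moving the $k$ lowest beads of each column gives $\bmu+(1^k)$, by Lemma \ref{lem_pattern}. Every other choice gives $\bnu\prec\bmu+(1^k)$. By Corollary \ref{cor_straight},
$$S_{(1^{ek})}\,\overline{\bmu}\in\overline{\bmu+(1^k)}+\sum_{\bnu\prec\bmu+(1^k)}\C\,\overline{\bnu},$$
where $\bnu$ now runs over highest weight vertices. Apply this for each column of $\ka(\bla)$ in turn. By Lemma \ref{lem_mono}, the lower terms stay lower at each step.
\end{proof}

Norton \cite{No} compares such vertical strips with the dominance order in level two.

Let $(u_\bla^*)$ be the basis of $\cS$ dual to $(u_\bla)$. Let $\cS^k$ be the space of $x\in\cS$ such that $\Delta x$ has degree at most $ek$ in $\Sym$.

\begin{cor}\label{cor_dual}
We have $u^*_\bla\in\bla+\sum_{\bnu\succ\bla}\C\bnu$ and $\tp(u^*_\bla)=u^*_{\bla^\circ}\otimes V^*_{\ka(\bla)}$. The $u_\bla^*$ with $|\ka(\bla)|\leq k$ form a basis of $\cS^k$.
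\end{cor}

\begin{proof}
The coefficient of $\bnu$ in $u_\bla^*$ is that of $u_\bla$ in $\overline{\bnu}$. So the first claim follows from Corollary \ref{cor_straight} and Theorem \ref{thm_lift}. Transposing the relation $V_\si u_\bmu=u_{\bmu+\si}$ gives
$$\Delta u^*_\bla=\sum_{\tau+\si=\ka(\bla)}u^*_{\bla^\circ+\tau}\otimes V^*_\si.$$
This gives the top components. They are linearly independent, which proves the last claim.
\end{proof}

\section{Rigidity}\label{sec_rigid}

\subsection{Branching bases}\

We now let $\cF=\bigoplus_t\cF_{\bs_t}$ be a direct sum of Fock spaces. The grading of each summand may be shifted, and we assume that each graded piece of $\cF$ has finite dimension. All previous notions are defined summand by summand.

We allow each summand to name its residues in its own way. So we fix a set of \emph{colours} and, for each $t$, an injection $\iota_t$ of $\Z/e\Z$ into it. For a colour $\xi$, the symbols $e_\xi,f_\xi,\te_\xi,\eps_\xi$ mean $e_i,f_i,\te_i,\eps_i$ on $\cF_{\bs_t}$ if $\xi=\iota_t(i)$. They mean zero there if $\xi$ is not in the image of $\iota_t$. This does not change $\cS$.

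Fix also symmetric functions $y_\si\in S_{\si^e}+\sum_{\mu\rhd\si^e}\C S_\mu$, for $\si\in\Pi$.

\begin{defi}\label{def_branching}
A homogeneous basis $(d_\bla)$ of $\cF$ is a \emph{branching basis} if the following conditions hold.
\begin{enumerate}
\item[(U)] In each degree there is a total order $<$ refining $\prec$ such that $d_\bla\in\bla+\sum_{\bmu>\bla}\C\bmu$.
\item[(P)] Fix a colour $\xi$. If $b$ is maximal with $e_\xi^bd_\bla\neq0$, then $e_\xi^bd_\bla$ is a multiple of some $d_\bmu$. The pair $(b,\bmu)$ determines $\bla$.
\item[(H)] If $d_\bla\in\cS$, then $\tp(d_\bla)$ is a multiple of some $d_\bmu\otimes y_\si$. The pair $(\bmu,\si)$ determines $\bla$.
\end{enumerate}
\end{defi}

Conditions (P) and (H) do not say what $b$, $\bmu$ and $\si$ are. The theorem says that there is only one possibility.

\begin{thm}\label{thm_rigid}
Let $(d_\bla)$ be a branching basis.
\begin{enumerate}
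\item In {\rm(P)}, we have $b=\eps_\xi(\bla)$ and $\bmu=\te_\xi^b\bla$.
\item The $d_\bla$, for $\bla$ a highest weight vertex with $|\ka(\bla)|\leq k$, form a basis of $\cS^k$. In particular, $d_\bla\in\cS^0$ if and only if the level-rank dual of $\bla$ is FLOTW.
\item In {\rm(H)}, we have $\bmu=\bla^\circ$ and $\si=\ka(\bla)$.
\end{enumerate}
\end{thm}

Part (1) is essentially the uniqueness of crystals of unitriangular perfect bases, due to \cite{DVV}. The counting argument for (2) follows the strategy of \cite{SV}.

\subsection{Proof of the rigidity theorem}\

\begin{lem}\label{lem_bruhat}
Let $(x_\alpha)$ and $(x'_\alpha)$ be bases of a finite-dimensional space, indexed by a totally ordered set, with $x'_\alpha\in x_\alpha+\sum_{\alpha'>\alpha}\C x_{\alpha'}$.
\begin{enumerate}
\item If a subspace is spanned by a part of each basis, then the two parts have the same indices.
\item Let $(w_\beta)$, $(w'_\beta)$ be another such pair of bases. Let $\varphi$ be an injective linear map with $\varphi(x_\alpha)\in\C w_{\pi(\alpha)}$ and $\varphi(x'_\alpha)\in\C w'_{\pi'(\alpha)}$ for all $\alpha$. Then $\pi=\pi'$.
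\end{enumerate}
\end{lem}

\begin{proof}
In (1), both sets consist of the least indices occurring in the non-zero vectors of the subspace. For (2), the span $X_\alpha$ of the $x_{\alpha'}$ with $\alpha'\geq\alpha$ is also that of the $x'_{\alpha'}$. Define $W_\beta$ similarly. Then $\dim(\varphi(X_\alpha)\cap W_\beta)$ is the number of $\alpha'\geq\alpha$ with $\pi(\alpha')\geq\beta$. The same holds for $\pi'$, and these numbers determine the map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rigid}]
(1) By (P), the space $\ker e_\xi^{b+1}$ is spanned by the $d_\bla$ which it contains. Take the basis $(z_\bla)$ of Lemma \ref{lem_z}, with $z_\bla=\bla$ on the summands where the colour $\xi$ is absent. By (U) and Lemma \ref{lem_bruhat}(1), we have $d_\bla\in\ker e_\xi^{b+1}$ if and only if $\eps_\xi(\bla)\leq b$. Now apply Lemma \ref{lem_bruhat}(2), in each degree, to the injection
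$$e_\xi^b:\ker e_\xi^{b+1}/\ker e_\xi^b\longrightarrow\cF.$$

(2) By (1), the $d_\bla$ indexed by highest weight vertices form a basis of $\cS$. By Corollary \ref{cor_dual}, taking the component of degree $ek$ of $\Delta$ gives an isomorphism
$$\varphi:\cS^k/\cS^{k-1}\longrightarrow\cS^0\otimes\bigoplus_{|\si|=k}\C V_\si^*.$$
In particular, the vector $d_\bmu$ in (H) lies in $\cS^0$. Let $c_n$ be the number of $d_\bmu$ of degree $n$ in $\cS^0$. The injectivity in (H) gives
$$\dim\cS_n\leq\sum_{\si\in\Pi}c_{n-e|\si|}\leq\sum_{\si\in\Pi}\dim\cS^0_{n-e|\si|}=\dim\cS_n.$$
So $\cS^0$ is spanned by the $d_\bmu$ which it contains, and every pair $(\bmu,\si)$ with $d_\bmu\in\cS^0$ occurs in (H). Comparing dimensions again, $\cS^k$ is spanned by the $d_\bla$ which it contains. Lemma \ref{lem_bruhat}(1) and Corollary \ref{cor_dual} identify their indices.

(3) Every $\si$ occurs in (H), so $y_\si$ lies in the span of the $V_\tau^*$. Thus $y_\si=\sum_\tau\langle y_\si,V_\tau\rangle V_\tau^*$. Since $V_\tau\in S_{\tau^e}+\sum_{\mu\lhd\tau^e}\Z S_\mu$, we get $y_\si\in V_\si^*+\sum_{\tau\rhd\si}\C V_\tau^*$. Refine the dominance order to a total order, and order the pairs $(\bmu,\si)$ lexicographically. Then the bases $(u^*_\bmu\otimes V_\si^*)$ and $(d_\bmu\otimes y_\si)$ of the target of $\varphi$ are related as in Lemma \ref{lem_bruhat}. So are the bases $(u_\bla^*)$ and $(d_\bla)$ of its source. Since $\varphi(u^*_\bla)=u^*_{\bla^\circ}\otimes V^*_{\ka(\bla)}$, Lemma \ref{lem_bruhat}(2) gives the claim.
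\end{proof}

\section{Application to cyclotomic rational Cherednik algebras}\label{sec_cher}

Consider category $\cO$ for the rational Cherednik algebra of $G(l,1,n)$ attached to $(e,\bs)$, with simple modules $L(\bla)$ labelled as in \cite{Ger,GN}. By \cite{SV,Lo,Ger}, the support of $L(\bla)$ is the union of the fixed spaces of the conjugates of
$$G(l,1,|\bla^\circ|)\times\fS_e^{\,|\ka(\bla)|}.$$
Gerber's criterion decides without recursion when this support is a point. Theorem \ref{thm_formula} does the same for every support.

\begin{cor}
With $\rho_a(j)=\Gamma_a(j)-\Gamma_{a-1}(j)$, the number of factors $\fS_e$ above is
$$\sum_{a\geq1}\ a\min_{1\leq j\leq l}\big(\rho_a(j-1)-\rho_{a+1}(j)\big),$$
and the first factor is determined by \eqref{eq_prim}.
\end{cor}

\begin{rem}
Definition \ref{def_branching} is modelled on the classes $[L(\bla)]$, where the $y_\si$ are the classes of the minimally supported simple modules of type $A$. There, (U) comes from \cite{DG} and (P) from \cite{Sh}. Condition (H) expresses the parametrisation in \cite[Section 5]{SV} of the simple modules with class in $\cS$. For this basis, Theorem \ref{thm_rigid} gives back \cite[Theorems 7.6 and 7.7]{Ger}. We do not use this remark below.
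\end{rem}

\section{Application to finite classical groups}\label{sec_groups}

\subsection{Setting}\label{sec_setting}\

Let $G_n$, for $n\geq0$, be one of the towers
$$\GU_{2n}(q),\quad\GU_{2n+1}(q),\quad\Sp_{2n}(q),\quad\SO_{2n+1}(q),\quad\Or^+_{2n}(q),\quad\Or^-_{2n+2}(q).$$
For $\SO_{2n+1}(q)$ we take $q$ odd, since this group is $\Sp_{2n}(q)$ otherwise. In the last two towers, $\SO$ denotes the subgroup of index two coming from the identity component. Put $v=q^2$ and $v^{1/2}=q$ in the unitary case, and $v=q$ otherwise. We write $\GL_a$ for $\GL_a(v)$.

Let $\ell\nmid q$ be a prime. We assume that
\begin{itemize}
\item in the unitary case, $-q$ has odd order $e\geq3$ modulo $\ell$;
\item in the other cases, $q$ has even order $e$ modulo $\ell$.
\end{itemize}
Then $\ell$ is odd, $v$ has order $e$, and $v^{e/2}\equiv-1\pmod\ell$. Modules are over $\kk=\overline{\F}_\ell$, and lattices are over $\overline{\Z}_\ell$. A module is \emph{unipotent} if it lies in the sum of the unipotent blocks. For $\Or^\pm$, a character or module is unipotent if its restriction to $\SO$ is. We use the following standard facts.

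\smallskip
\emph{Harish-Chandra series} \cite{Hi,HL}. The Levi subgroups are the $L=G_m\times\prod\GL_{a_i}$, with induction and restriction functors $R_L^G$ and $\sR_L^G$. A simple module $D$ has a \emph{cuspidal support} $(L,Z)$, unique up to conjugacy. The simple submodules of $R_L^GZ$ are exactly the simple modules with this support, and so are its simple quotients. This follows from the Mackey formula and the independence of the parabolic subgroup, which also hold for $\Or^\pm$.

\smallskip
\emph{General linear groups} \cite{DJ,DD}. Send the unipotent characters of $\GL_a$ to the Schur functions, with $1\mapsto S_{(a)}$. The simple unipotent modules $Y_\mu$ have classes in $S_\mu+\sum_{\nu\rhd\mu}\Z S_\nu$. The cuspidal ones are the $\St_a=Y_{(1^a)}$ with $a=1$ or $a=e\ell^j$. The cuspidal support of $Y_\mu$ has no factor $\GL_1$ if and only if $\mu=\si^e$ for some $\si$. In that case it has $n_j(\si)$ factors $(\GL_{e\ell^j},\St_{e\ell^j})$, where
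\begin{equation}\label{eq_digits}
n_j(\si)=\sum_{c\geq1}c\,m_{c,j},
\end{equation}
and $\sum_jm_{c,j}\ell^j$ is the base $\ell$ expansion of the multiplicity of the part $c$ in $\si$. We take $y_\si=[Y_{\si^e}]$.

\smallskip
\emph{Unipotent characters} \cite[Chapters 3 and 4]{GM}. The cuspidal unipotent characters of a tower are indexed by integers $t$ as follows.
$$
\begin{array}{l|l|l}
\text{tower}&\text{range of }t&c_t\\ \hline
\GU_{N}&t\geq0,\ \ t(t+1)/2\equiv N \bmod 2&t+\frac12\\
\Sp_{2n},\ \SO_{2n+1}&t\geq0&2t+1\\
\Or^\pm&t\in\Z,\ \ (-1)^t=\pm1&2|t|
\end{array}
$$
In the last line, $t$ and $-t$ label the two extensions of a character of $\SO$. The series $t$ has a Hecke algebra of type $B$ with parameters $(v^{c_t},v)$. So its characters $\chi_\bla$ are labelled by bipartitions. The symbol of $\chi_\bla$ has entries
\begin{equation}\label{eq_symbol}
\la^1_k-k+1+c_t\quad\text{and}\quad\la^2_k-k+1\qquad(k\geq1).
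\end{equation}
In the unitary case, twice these numbers are $\beta$-numbers of the partition labelling $\chi_\bla$. We give $\bla$ the charge
$$\bs_t=(c_t-e/2,\,0)\in\Z^2,$$
and we identify the span of all unipotent characters with $\cF=\bigoplus_t\cF_{\bs_t}$, graded by $n$. By the Howlett--Lehrer comparison theorem, induction from $G_m\times\GL_a$ is the action of $\Sym$ on $\cF$. So $\Delta$ is the sum of the restrictions to these subgroups.

We now check that the simple unipotent modules form a branching basis.

\subsection{Unitriangularity}\

Let $\ba(\bla)$ be the value of Lusztig's $a$-function on $\chi_\bla$.

\begin{prop}\label{prop_U}
Reduction modulo $\ell$ identifies $\cF$ with the complexified Grothendieck group of unipotent modules. The simple ones can be labelled so that $[D_\bla]\in\bla+\sum_{\ba(\bmu)<\ba(\bla)}\Z\bmu$. This basis satisfies {\rm(U)}.
\end{prop}

\begin{proof}
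The first two claims are proved in \cite{Ge} for unitary groups. They are proved in \cite{BDT} for the other connected classical groups, of any isogeny type, when $q$ is odd.

Let $q$ be even, and consider a connected group of type $C$, $D$ or ${}^2D$. We may take it to be adjoint. By \cite[Theorem 1.2.1]{Et}, if a prime power $q'$ is close enough to $q$ in $\Z_\ell$, then the categories of unipotent $\F_\ell$-modules for $q$ and $q'$ are equivalent, compatibly with Deligne--Lusztig cohomology complexes. Take for $q'$ an odd prime, by Dirichlet's theorem, and extend scalars to $\kk$. We obtain a bijection $\Psi'_\bla\mapsto\Psi_\bla$ between projective indecomposable characters which preserves the scalar products with the Deligne--Lusztig characters $R_w$. Here $\Psi'_\bla$ belongs to $q'$, so its unipotent part is $\chi_\bla$ plus characters with larger $\ba$-value.

We use three consequences of Lusztig's classification for these types \cite[Chapter 4]{GM}. The numbers $\langle\chi_\bla,R_w\rangle$ do not depend on $q$. They determine $\chi_\bla$ among the unipotent characters. The sum of the characters in a family is a combination of the $R_w$. So $\Psi_\bla$ and $\Psi'_\bla$ have the same total multiplicity in each family. Multiplicities are non-negative, so $\Psi_\bla$ has exactly one unipotent constituent with $\ba$-value at most $\ba(\bla)$, and it occurs once. Projection onto the span of the $R_w$ respects families. Hence this constituent has the same projection as $\chi_\bla$, and it is $\chi_\bla$. This proves the first two claims for even $q$.

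For $\Or^\pm$, note that the labelling for $\SO$ is unique, hence equivariant under $\Or^\pm$. A non-stable character and its simple module both induce irreducibly. A stable character and its simple module both have two extensions, since $\ell$ is odd. Each extension of the character contains exactly one extension of the module, and the two are exchanged by the sign character. So the two claims pass to $\Or^\pm$.

For (U), it is enough to show that $\bmu\preceq\bla$ implies $\ba(\bmu)\geq\ba(\bla)$. We can then order by decreasing $\ba$, and break ties by a linear extension of $\prec$. Put $x(j,c)=c+(2-j)e/2$. This function is invariant under translation by $(2,e)$, and its values on the beads are the entries \eqref{eq_symbol}. Keep the entries above a fixed, very negative bound, and list them as $x_1\geq x_2\geq\cdots$. For fixed $t$, the function $\ba$ is a positive multiple of $\sum_k(k-1)x_k$, plus a constant.

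Let $z$ be real. Adding a box lying at a point of value $x$ increases $\sum_k(x_k-z)_+$ by $(x+1-z)_+-(x-z)_+$. This increases weakly with $x$, and $x$ increases down each column. So if $\bmu\preceq\bla$, then $\sum_k(x_k-z)_+$ is at least as large for $\bla$ as for $\bmu$, for all $z$. Thus the sequence $(x_k)$ of $\bla$ dominates that of $\bmu$, and $\ba(\bmu)\geq\ba(\bla)$.
\end{proof}

\subsection{The Kac--Moody action}\

Let $F$ be Harish-Chandra induction from $G_{n-1}\times\GL_1$ to $G_n$, with $\GL_1$ acting trivially, and let $E$ be its adjoint. The next result is due to \cite{DVV} for unitary groups and types $B$, $C$; see \cite{LSZ} for $\Or^\pm$ with $q$ odd. We give a version of the argument which needs neither the classification of blocks nor the parity of $q$.

\begin{prop}\label{prop_P}
For a suitable colouring by $\kk^\times$, there is a decomposition $E=\bigoplus_\xi E_\xi$ such that $E_\xi$ acts on $\cF$ as $e_\xi$. The basis $([D_\bla])$ satisfies {\rm(P)}.
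\end{prop}

\begin{proof}
The stabiliser in $G_n$ of an isotropic line maps onto $G_{n-1}$, with kernel of order prime to $\ell$. Let $\epsilon_n$ be the averaging idempotent of this kernel. Then $F$ is given by the bimodule $\kk G_n\epsilon_n$. Let $\tau_n\in G_n$ exchange the two basic isotropic lines of the last hyperbolic plane and centralise $G_{n-1}$. Let $\varsigma\in G_{n+1}$ exchange the last two hyperbolic planes. Following \cite{DVV}, put
$$\sX_n=v^n\epsilon_n\tau_n\epsilon_n,\qquad \sT=v\,\epsilon\varsigma\epsilon,\qquad\text{where }\epsilon=\epsilon_n\epsilon_{n+1}.$$
Right multiplication gives endomorphisms $\sX$ of $F$ and $\sT$ of $F^2$, defined over $\overline{\Z}_\ell$. The first is invertible by \cite{HL}. The second satisfies the usual Hecke relations of $\GL$, with parameter $v$. Moreover $\sT\sX_n\sT=v\sX_{n+1}\epsilon$, because $\epsilon w\epsilon w'\epsilon=\epsilon ww'\epsilon$ when lengths add. So the affine Hecke algebras act on the powers of $F$.

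Let $F_\xi$ and $E_\xi$ be the generalised eigenspaces of $\sX$. They are biadjoint, since group algebras are symmetric. On the series $t$ in characteristic zero, the operators $\sX$ are the Jucys--Murphy elements of the Hecke algebra, up to a common unit. Since $-v^{c_t}\equiv v^{c_t-e/2}$, the eigenvalue attached to a box of content $c$ reduces to $\zeta_tv^c$, for some $\zeta_t\in\kk^\times$. With the colouring $\iota_t(c)=\zeta_tv^c$, the functors $F_\xi$ and $E_\xi$ act as $f_\xi$ and $e_\xi$.

We claim that the class of a simple $G_n$-module $D$ is an eigenvector of $[e_\xi,f_\xi]$. The Mackey formula reads
$$\epsilon_{n+1}\kk G_{n+1}\epsilon_{n+1}=\kk G_n\epsilon_{n+1}\oplus\kk G_n\sX_{n+1}\oplus\kk G_n\sT\kk G_n,$$
where $g\otimes g'\mapsto g\sT g'$ identifies the bimodule of $FE$ with the last summand (which is absent if $n=0$). This gives an injection $FED\to EFD$ with cokernel $D^2$. We also have
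$$\sT\sX_{n+1}-\sX_n\sT=\sX_{n+1}\sT-\sT\sX_n=(v-1)\sX_{n+1}\epsilon.$$
So the injection commutes with the actions of $\sX$ on $E$ and on $F$, up to maps with image in a copy of $D$. In the quotient by the Serre subcategory generated by $D$, it therefore gives $F_\xi E_\xi D\simeq E_\xi F_\xi D$. This proves the claim.

Thus $(E_\xi,F_\xi)$ is an $\mathfrak{sl}_2$-categorification. Let $b$ be maximal with $E_\xi^bD\neq0$. By \cite[Lemma 5.13 and Proposition 5.20]{CR}, the module $E_\xi^bD$ is a sum of copies of one simple module $D'$, and every simple quotient of $F_\xi^bD'$ is isomorphic to $D$. This is (P).
\end{proof}

\subsection{Endomorphism algebras}\

Cuspidal modules need not lift to characteristic zero. The proof of the next lemma lifts the induction functor instead. For unitary groups, the parameter in question is also computed in \cite{DVV}.

\begin{lem}\label{lem_rank1}
Let $X$ be a cuspidal simple unipotent $G_m$-module. Let $a=e\ell^j$, $L=G_m\times\GL_a$ and $G=G_{m+a}$. Then $\End_G(R_L^G(X\otimes\St_a))\simeq\kk[x]/(x^2)$.
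\end{lem}

\begin{proof}
Put $q_1=v^{a/2}$, so that $q_1\equiv-1\pmod\ell$. Let $T\simeq\F_{q_1^2}^\times$ be a Coxeter torus of $\GL_a$. Let $\theta$ be a character of $T$ of order $|T|_\ell$. It is in general position, and the cuspidal character $\psi=\pm R_T^{\GL_a}\theta$ is afforded by a lattice $Y$ with reduction $\St_a$ \cite{DJ}.

Let $w\in G$ centralise $G_m$ and exchange the two isotropic subspaces on which $\GL_a$ acts. In the orthogonal cases $a$ is even, so we can take $w\in\SO$. Since $\theta^{q_1}=\theta^{-1}$, the character $\psi$ is $w$-stable. So is $Y$, because its reduction is simple. Let $\epsilon_U$ be the idempotent of the unipotent radical of the parabolic subgroup $P$ with Levi subgroup $L$. Right multiplication by $\epsilon_Uw\epsilon_U$, combined with an isomorphism ${}^wY\simeq Y$, defines an endomorphism $B$ of the exact functor
$$\Phi=R_L^G(-\otimes Y).$$
Write $\Phi(N)$ as a direct sum indexed by $G/P$. The diagonal blocks of $B$ vanish, so $B$ has trace zero. By the Mackey formula,
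\begin{equation}\label{eq_mackey}
\sR_L^G\Phi(X)\simeq(X\otimes\St_a)^2,
\end{equation}
and $1,B$ form a basis of $\End_G(\Phi(X))$. We must show that $B$ has only one eigenvalue on $\Phi(X)$.

\emph{Step 1. For a unipotent character $\chi$ of $G_m$, all eigenvalues of $B$ on $\Phi(\chi)$ have the same reduction in $\kk$.} For $\Or^\pm$, the eigenvalues are those obtained from $\SO$ and a constituent of the restriction of $\chi$. So we may assume that the group is connected.

The centraliser of the Sylow $\ell$-subgroup of $T$ is a non-split Levi subgroup $K=G_m\times\GU_2(q_1)$, and $T$ is the maximally split torus of the second factor. The character $\theta$ extends to a linear character $\hat\theta$ of $\GU_2(q_1)$. By transitivity of Lusztig induction,
$$R_L^G(\chi\otimes\psi)=\pm R_K^G\big(\chi\otimes\hat\theta(1+\mathrm{st})\big),$$
where $\mathrm{st}$ is the Steinberg character, of degree $q_1$. The centraliser of the semisimple element dual to $\theta$ is the dual of $K$. So $\pm R_K^G$ is a bijection between the corresponding Lusztig series, and it multiplies degrees by a constant \cite[Section 3.3]{GM}. Hence $\Phi(\chi)$ has two irreducible constituents, with degrees in the ratio $1:q_1$. The eigenvalues of $B$ on them satisfy $\xi_1+q_1\xi_2=0$, so $\xi_1\equiv\xi_2$.

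\emph{Step 2.} By Hensel's lemma, $\Phi=\bigoplus_{\xi\in\kk}\Phi_\xi$ according to the reductions of the eigenvalues of $B$. Each $\Phi_\xi$ is exact and commutes with reduction modulo $\ell$. Expand $[X]$ in the unipotent characters. Write $[X]=\sum_\xi x_\xi$, where $x_\xi$ collects the characters whose eigenvalue in Step 1 is $\xi$. Then $[\Phi_\xi X]=[\St_a]\cdot x_\xi$.

Suppose that $\Phi_\xi X$ and $\Phi_{\xi'}X$ are non-zero, with $\xi\neq\xi'$. By adjunction and \eqref{eq_mackey}, both restrict to $X\otimes\St_a$. So $z=[\St_a]\cdot(x_\xi-x_{\xi'})$ satisfies $\sR_L^Gz=0$, and
$$\langle z,z\rangle=\big\langle\sR_L^Gz,\ (x_\xi-x_{\xi'})\otimes[\St_a]\big\rangle=0.$$
The coordinates of $z$ are integers, so $z=0$. Since $\Sym^{\otimes2}$ is a domain, $x_\xi=x_{\xi'}$. These two vectors have disjoint supports, so they vanish. This contradicts $\Phi_\xi X\neq0$.
\end{proof}

Now let $X$ be as in the lemma, and consider
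\begin{equation}\label{eq_pair}
L=G_m\times\prod_{j\geq0}\GL_{e\ell^j}^{\,n_j},\qquad Z=X\otimes\bigotimes_{j\geq0}\St_{e\ell^j}^{\otimes n_j}.
\end{equation}
Let $G=G_n$ be the group of which $L$ is a Levi subgroup, and put $M=G_m\times\GL_{n-m}$. The algebra $\cH=\End_G(R_L^GZ)$ contains $\cH'=\End_M(R_L^MZ)$.

\begin{cor}\label{cor_hecke}
We have $\cH\simeq\bigotimes_j\big(\kk[x]/(x^2)\big)\wr\fS_{n_j}$, with $\cH'$ corresponding to $\bigotimes_j\kk\fS_{n_j}$. In particular, $\cH=\cH'\oplus J$ for a nilpotent ideal $J$.
\end{cor}

\begin{proof}
The relative Weyl group $W$ of $L$ has type $\prod_jB_{n_j}$. It is generated by permutations of the blocks and by elements $w$ as in the last proof, all centralising $G_m$. The module $\St_a$ extends to $\langle\GL_a,w\rangle$. So $Z$ extends to the group generated by $L$ and these elements.

For $\Or^\pm$, these elements lie in $\SO$. If $R_L^GZ$ is induced from the analogous module for $\SO$, then induction gives an injection between the two endomorphism algebras. Otherwise restriction does. Both algebras have dimension $|W|$, so we may assume that the group is connected.

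By \cite[Section 3]{GHM}, $\cH$ is then an Iwahori--Hecke algebra of $W$, with $\cH'$ as the parabolic subalgebra of $\prod_j\fS_{n_j}$. The quadratic relation of each generator is that of the endomorphism algebra in the corresponding Levi subgroup of relative rank one. For a transposition of two blocks $\GL_a$, the parameter is $v^a=1$, as in the general linear group. For a sign change, it is $-1$ by Lemma \ref{lem_rank1}. The Hecke algebra of type $B$ with these parameters is the stated wreath product, and $J$ is generated by the copies of $x$.
\end{proof}

\subsection{A simple restriction}\

\begin{prop}\label{prop_H}
Let $D$ be a simple unipotent $G_n$-module with $ED=0$. Its cuspidal support has the form \eqref{eq_pair}. The module $\sR_M^GD$ is simple, of the form $X\otimes Y_{\si^e}$, and it determines $D$. Hence the basis $([D_\bla])$ satisfies {\rm(H)}.
\end{prop}

\begin{proof}
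Since $ED=0$, the cuspidal support $(L,Z)$ has no factor $\GL_1$. Put $N=R_L^GZ$ and
$$\fF=\Hom_G(N,-)=\Hom_L(Z,\sR_L^G-).$$
By the Mackey formula, $\sR_L^GN$ is semisimple. So $\fF$ sends every surjection from $N$ to a surjection.

Any non-zero $\phi\in\fF(D)$ is onto, so it generates $\fF(D)$ over $\cH$. Thus $\fF(D)$ is simple. It determines $D$ within the series. Indeed, suppose that an isomorphism $\fF(D)\simeq\fF(D_1)$ sends $\phi$ to $\phi_1$, with $D_1$ simple and not isomorphic to $D$. Then $(\phi,\phi_1):N\to D\oplus D_1$ is onto, so it generates $\fF(D)\oplus\fF(D_1)$. But it lies in the graph of the isomorphism, a contradiction. The ideal $J$ kills $\fF(D)$. So $\fF(D)$ is simple over $\cH'$, and as an $\cH'$-module it still determines $D$ within the series.

Put $D'=\sR_M^GD$ and $\fF'=\Hom_M(R_L^MZ,-)$, so that $\fF'(D')=\fF(D)$ as $\cH'$-modules. The module $\sR_L^MD'$ is semisimple, so $\fF'$ is exact on subquotients of $D'$. Hence exactly one composition factor $S$ of $D'$, counted with multiplicity, has $\fF'(S)\neq0$.

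Let $S_1$ be a simple submodule or a simple quotient of $D'$. By adjunction, $D$ is a quotient or a submodule of $R_M^GS_1$. So the cuspidal support of $S_1$ is $G$-conjugate to $(L,Z)$. It thus has the same factor $(G_m,X)$ and the same block sizes, so it is $M$-conjugate to $(L,Z)$. Therefore $\fF'(S_1)\neq0$ and $S_1\simeq S$. The socle and the head of $D'$ are both $S$, which has multiplicity one. So $D'=S$.

The cuspidal support of $S$ is $(L,Z)$, so $S=X\otimes Y_{\si^e}$ for some $\si$. The module $S$ determines $(L,Z)$ and $\fF'(S)$, hence $D$. Finally, $D$ restricts to zero on $G_{m'}\times\GL_{n-m'}$ for $m'<m$, by uniqueness of the cuspidal support. So $\tp[D]=[X]\otimes y_\si$, which gives (H).
\end{proof}

\subsection{The Harish-Chandra series}\

\begin{thm}\label{thm_main}
Let $G_n$ and $\ell$ be as in Section \ref{sec_setting}, and let $D_\bla$ be a simple unipotent $\kk G_n$-module. Let $\bla^\circ$, $\ka$ and $r$ be given by Theorem \ref{thm_formula}, and put $m=n-r-e|\ka|$.
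\begin{enumerate}
\item With the notation \eqref{eq_digits}, the cuspidal support of $D_\bla$ is
$$
\Big(G_m\times \GL_1^{\,r}\times\prod_{j\geq0}\GL_{e\ell^j}^{\,n_j(\ka)}\ ,\ \ D_{\bla^\circ}\otimes 1\otimes\bigotimes_{j\geq0}\St_{e\ell^j}^{\otimes n_j(\ka)}\Big).
$$
\item If $r=0$, the Harish-Chandra restriction of $D_\bla$ to $G_m\times\GL_{e|\ka|}$ is $D_{\bla^\circ}\otimes Y_{\ka^e}$.
\item The module $D_\bla$ is cuspidal if and only if the level-rank dual of $|\bla,\bs_t\rangle$ is an FLOTW $e$-partition. The classes of the cuspidal modules form a basis of $\cS^0$.
\end{enumerate}
\end{thm}

\begin{proof}
By Propositions \ref{prop_U}, \ref{prop_P} and \ref{prop_H}, Theorem \ref{thm_rigid} applies to the basis $([D_\bla])$. If $r=0$, it shows that $ED_\bla=0$ and identifies the simple restriction of Proposition \ref{prop_H}. This is (2). Then $D_\bla$ is a quotient of the module induced from $D_{\bla^\circ}\otimes Y_{\ka^e}$, and $D_{\bla^\circ}$ is cuspidal. So (1) for $r=0$ follows from the case of general linear groups.

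If $r>0$, choose a colour $\xi$ with $b=\eps_\xi(\bla)>0$, and put $\bmu=\te_\xi^b\bla$. By Theorem \ref{thm_rigid}(1), $D_\bmu$ is a submodule of $E^bD_\bla$. So $D_\bla$ is a quotient of $F^bD_\bmu$, and its cuspidal support is that of $D_\bmu$ with $b$ more factors $\GL_1$. Since $\bmu^\hw=\bla^\hw$, (1) follows by induction on $r$.

By (1), $D_\bla$ is cuspidal if and only if $\bla$ is primitive. So (3) follows from Theorems \ref{thm_gerber} and \ref{thm_rigid}(2).
\end{proof}

If $\ell>|\ka|$, then $n_0(\ka)=|\ka|$ and the other $n_j(\ka)$ vanish. For unitary groups, this recovers the main theorem of \cite{No}. In general, the set of cuspidal labels depends only on $e$, while the series depend on $\ell$.

\begin{exa}
Take $G=\Sp_{12}(q)$ and an odd prime $\ell$ dividing $q+1$. Then $e=2$ and $\bs_0=(0,0)$. The first three periods of the empty bipartition are
$$\{(1,0),(1,-1)\},\qquad\{(2,0),(2,-1)\},\qquad\{(1,-2),(1,-3)\}.$$
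Shifting each by one step gives $\bla=(1^4,1^2)$. So $\bla^\circ=\bemp$, $\ka=(1^3)$ and $r=0$. The cuspidal support of $D_\bla$ is $(\GL_2(q)^3,\St_2^{\otimes3})$ if $\ell>3$. It is $(\GL_6(q),\St_6)$ if $\ell=3$.
\end{exa}

\begin{thebibliography}{99}

\bibitem{BDT} O. Brunat, O. Dudas and J. Taylor, Unitriangular shape of decomposition matrices of unipotent blocks, \emph{Ann. of Math.} 192 (2020).

\bibitem{CR} J. Chuang and R. Rouquier, Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification, \emph{Ann. of Math.} 167 (2008).

\bibitem{DD} R. Dipper and J. Du, Harish-Chandra vertices and Steinberg's tensor product theorems for finite general linear groups, \emph{Proc. London Math. Soc.} 75 (1997).

\bibitem{DJ} R. Dipper and G. James, Identification of the irreducible modular representations of $\GL_n(q)$, \emph{J. Algebra} 104 (1986).

\bibitem{DVV} O. Dudas, M. Varagnolo and E. Vasserot, Categorical actions on unipotent representations of finite classical groups, arXiv:1603.00742; see also arXiv:1509.03269.

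\bibitem{DG} C. Dunkl and S. Griffeth, Generalized Jack polynomials and the representation theory of rational Cherednik algebras, \emph{Selecta Math.} 16 (2010).

\bibitem{Et} A. Eteve, Generic unipotent representations of finite reductive groups, preprint, arXiv:2611.16014.

\bibitem{Ge} M. Geck, On the decomposition numbers of the finite unitary groups in non-defining characteristic, \emph{Math. Z.} 207 (1991).

\bibitem{GHM} M. Geck, G. Hiss and G. Malle, Towards a classification of the irreducible representations in non-defining characteristic of a finite group of Lie type, \emph{Math. Z.} 221 (1996).

\bibitem{GM} M. Geck and G. Malle, \emph{The character theory of finite groups of Lie type: a guided tour}, Cambridge University Press, 2020.

\bibitem{Ger} T. Gerber, Triple crystal action in Fock spaces, arXiv:1601.00581.

\bibitem{Ger2} T. Gerber, Heisenberg algebra, wedges and crystals, arXiv:1612.08760.

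\bibitem{GHJ} T. Gerber, G. Hiss and N. Jacon, Harish-Chandra series in finite unitary groups and crystal graphs, arXiv:1408.1210.

\bibitem{GL} T. Gerber and C. Lecouvey, Duality and bicrystals on infinite binary matrices, arXiv:2009.10397.

\bibitem{GN} T. Gerber and E. Norton, The $\mathfrak{sl}_\infty$-crystal combinatorics of higher level Fock spaces, arXiv:1704.02169.

\bibitem{Gr} C. Greene, An extension of Schensted's theorem, \emph{Adv. Math.} 14 (1974).

\bibitem{GH} J. Gruber and G. Hiss, Decomposition numbers of finite classical groups for linear primes, \emph{J. reine angew. Math.} 485 (1997).

\bibitem{Hi} G. Hiss, Harish-Chandra series of Brauer characters in a finite group with a split $BN$-pair, \emph{J. London Math. Soc.} 48 (1993).

\bibitem{HL} R. Howlett and G. Lehrer, On Harish-Chandra induction and restriction for modules of Levi subgroups, \emph{J. Algebra} 165 (1994).

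\bibitem{IMS} T. Imamura, M. Mucciconi and T. Sasamoto, Skew RSK dynamics: Greene invariants, affine crystals and applications to $q$-Whittaker polynomials, arXiv:2106.11922.

\bibitem{JL} N. Jacon and C. Lecouvey, A combinatorial decomposition of higher level Fock spaces, arXiv:1202.2668.

\bibitem{JMMO} M. Jimbo, K. Misra, T. Miwa and M. Okado, Combinatorics of representations of $U_q(\widehat{\mathfrak{sl}}(n))$ at $q=0$, \emph{Comm. Math. Phys.} 136 (1991).

\bibitem{LLT} A. Lascoux, B. Leclerc and J.-Y. Thibon, The plactic monoid, in M. Lothaire, \emph{Algebraic combinatorics on words}, Cambridge University Press, 2002.

\bibitem{LSZ} P. Li, P. Shan and J. Zhang, Categorical action for finite classical groups and its applications: characteristic 0, arXiv:2311.15229.

\bibitem{Lo} I. Losev, Supports of simple modules in cyclotomic Cherednik categories $\cO$, arXiv:1509.00526.

\bibitem{No} E. Norton, On modular Harish-Chandra series of finite unitary groups, \emph{Represent. Theory} 24 (2020), 483--524.

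\bibitem{Sh} P. Shan, Crystals of Fock spaces and cyclotomic rational double affine Hecke algebras, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 44 (2011).

\bibitem{SV} P. Shan and E. Vasserot, Heisenberg algebras and rational double affine Hecke algebras, \emph{J. Amer. Math. Soc.} 25 (2012).

\bibitem{Ti} P. Tingley, Three combinatorial models for $\widehat{\mathfrak{sl}}_n$ crystals, with applications to cylindric plane partitions, \emph{Int. Math. Res. Not.} (2008).

\bibitem{Ug} D. Uglov, Canonical bases of higher-level $q$-deformed Fock spaces and Kazhdan--Lusztig polynomials, in \emph{Physical combinatorics (Kyoto, 1999)}, Progr. Math. 191, 2000.

\end{thebibliography}

\end{document}
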